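\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Complete Lipschitz invariants from a rank argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cahill, Contreras and Contreras Hip proved that the orbits of a unitary action of $\Z_m$ on $\C^n$ are separated by an invariant Lipschitz map into $\C^{2n+1}$. Their proof, like the later and shorter one by max filtering, depends on the dimension theory of algebraic or semialgebraic sets. We give a self-contained proof by elementary linear algebra. We use max filters, and choose their templates so that finitely many square matrices have the largest possible rank. Injectivity follows by changing one row of one matrix. The argument applies to every finite group, and a few more lines give the lower Lipschitz bound, which was previously a separate theorem. For cyclic groups we also obtain the map in closed form.
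\end{abstract}

\maketitle

\section{Introduction}

A signal and its translates usually carry the same information. To classify signals, one therefore looks for a short list of measurements that ignores translation, ignores nothing else, and changes little when the signal changes little. In finite dimensions the model is a finite group $G$ acting on $\C^n$ by unitary maps, or on $\R^d$ by orthogonal ones. We write $[x]$ for the orbit of $x$ and give the set of orbits the metric
\[
d_G([x],[y])=\min_{g\in G}\|x-gy\|.
\]
Discrete translation is the case in which $\Z_n$ shifts the coordinates of $\C^n$ cyclically.

The purpose of this note is to give a simple proof of the main theorem of Cahill, Contreras and Contreras Hip \cite[Theorem 1.1]{CCC}.

\begin{theorem}\label{main}
Let $\Z_m$ act unitarily on $\C^n$. There are a $\Z_m$-invariant map $\Phi:\C^n\to\C^{2n+1}$, whose induced map on $\C^n/\Z_m$ is injective, and a constant $C>0$ depending only on $m$, such that
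\[
\|\Phi(x)-\Phi(y)\|\le C\,d_{\Z_m}([x],[y])\qquad\text{for all }x,y\in\C^n.
\]
\end{theorem}

The simplest earlier proof that we know is due to Cahill, Iverson, Mixon and Packer \cite{CIMP}. It covers all finite groups and has target $\C^{2n}$. Balan and Tsoukanis \cite{BTlip} then showed that the maps of \cite{CIMP} are bi-Lipschitz. Our proof recovers all of these improvements.

\bigskip
\noindent\textbf{Separating orbits by changing one row}
\medskip

The measurements we use are the \emph{max filters} $x\mapsto\max_{g\in G}\ip{gx}{z_i}$ introduced in \cite{CIMP}; the vectors $z_i\in\R^d$ are called \emph{templates}. Max filters are plainly invariant and Lipschitz. The whole difficulty is to show that $2d$ of them separate orbits, and our contribution is the proof of this step.

If $x$ and $y$ have the same $2d$ measurements, then for suitable $g_i,h_i\in G$
\begin{equation}\label{system}
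\ip{g_ix-h_iy}{z_i}=0,\qquad i=1,\dots,2d.
\end{equation}
This is a square linear system in $(x,y)$, and only finitely many such systems can occur. Choose the templates so that each system has the largest rank it can have. If \eqref{system} is nonsingular, then $x=y=0$. If it is singular, one of its equations follows from the others. Since the rank cannot grow, that equation still follows from the others when its template $z_i$ is replaced by any vector at all. Replacing it by $g_ix-h_iy$ gives $\|g_ix-h_iy\|^2=0$.

Section \ref{background} compares this argument with earlier ones, and nothing in it is used later. Section \ref{results} carries out the argument for an arbitrary finite group. Section \ref{cyclic} deduces Theorem \ref{main} and gives explicit templates, and Section \ref{remarks} contains some final remarks.

\section{Background}\label{background}

\subsection{Algebraic invariants and max filters}

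The proof in \cite{CCC} has three stages. It starts from Dufresne's separating set of $n(n+1)/2$ monomials \cite{Duf}. It reduces their number to $2n+1$ by a generic linear map, which is justified by computing the dimension of an incidence variety. Finally it extends the resulting map homogeneously from the unit sphere, and verifies a ``non-parallel property'' so that injectivity survives. The same scheme is applied to finite abelian groups in \cite{CCC2}.

Max filtering removes the first and third stages, but keeps the second. That $2d$ generic templates separate the orbits of a finite subgroup of $O(d)$ is \cite[Corollary 13]{CIMP}. Its proof, which refines one of Dym and Gortler \cite{DG}, writes the set of bad templates as a projection of a semialgebraic set. It then uses the Tarski--Seidenberg theorem, the dimension of semialgebraic sets, and a theorem on the dimension of fibers. Balan and Tsoukanis \cite{BTinj} split the bad set according to the systems \eqref{system} and estimate each piece by means of a semialgebraic vector bundle; they also lower the count $2d$ by the dimension of the fixed subspace. The extension to compact groups in \cite{MQ} and the integer templates of \cite{Kubo} both rest on the dimension count of \cite{CIMP}.

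For the lower bound, \cite{BTlip} proves that for a finite group every injective family of max filters is bi-Lipschitz. This is more than we prove, since we treat only generic templates, but it takes a long inductive analysis of local Lipschitz constants.

Lemmas \ref{exist} and \ref{row} below replace the semialgebraic geometry and, for generic templates, the local analysis as well.

\subsection{Phase retrieval and generic rank}

For $G=\{\pm I\}$ the max filters are $|\ip{x}{z_i}|$, and \eqref{system} reads $\ip{x\pm y}{z_i}=0$. Here an elementary proof is well known \cite{BCE}: among $2d-1$ equations one sign occurs at least $d$ times, so $x=\pm y$ if every $d$ of the templates span $\R^d$. For a general group, such a pigeonhole argument needs a number of templates that grows with $|G|$. Lemma \ref{row} is a substitute for it that does not depend on $|G|$.

The principle behind our two lemmas is classical: vectors chosen generically from given subspaces are as independent as the subspaces allow. It is familiar from transversal and matroid theory, see Edmonds \cite{Edm} and Lov\'asz \cite{Lov}. Ranks of finitely many linear systems in a pair of signals are also used for the related problem of unlabeled sensing \cite{UHV}. To our knowledge, this principle has not been used before to prove Theorem \ref{main} or Theorem \ref{general}.

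\section{Main results}\label{results}

Throughout this section a finite group $G$ acts orthogonally on $\R^d$, $d\ge1$, and $z=(z_1,\dots,z_{2d})$ is a list of vectors in $\R^d$. We put $\|z\|^2=\sum_i\|z_i\|^2$.

\subsection{Templates of maximal rank}

For each of the finitely many lists $\gamma=(g_i,h_i)_{i=1}^{2d}$ of pairs of elements of $G$, let $M_\gamma(z)$ be the $2d\times2d$ matrix of the linear map
\[
\R^d\times\R^d\to\R^{2d},\qquad (x,y)\mapsto\big(\ip{g_ix-h_iy}{z_i}\big)_{i=1}^{2d}.
\]
Its $i$th row is a linear function of $z_i$ alone.

\begin{definition}
We call $z$ \emph{rank-maximal} if $\rank M_\gamma(z')\le\rank M_\gamma(z)$ for all $\gamma$ and all $z'\in(\R^d)^{2d}$.
\end{definition}

\begin{lemma}\label{exist}
Every $z$ outside the zero set of a certain nonzero polynomial is rank-maximal. In particular, a rank-maximal $z\neq0$ exists.
\end{lemma}

\begin{proof}
For each $\gamma$, consider the minors of $M_\gamma(z)$ that are nonzero as polynomials in $z$, and let $Q_\gamma$ be one of largest size. The rank of $M_\gamma(z)$ never exceeds this size, and equals it when $Q_\gamma(z)\ne0$. So the polynomial $\prod_\gamma Q_\gamma$ will do.
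\end{proof}

\begin{lemma}\label{row}
Let $z$ be rank-maximal. For every $\gamma$ there is an index $i$ such that $g_ix=h_iy$ for all $(x,y)\in\ker M_\gamma(z)$.
\end{lemma}

\begin{proof}
If $M_\gamma(z)$ is invertible, any $i$ works. Otherwise, choose $i$ so that the $i$th row lies in the span of the other rows. Given $(x,y)\in\ker M_\gamma(z)$, replace $z_i$ by $w=g_ix-h_iy$. The other rows do not change and the rank does not increase, so the new $i$th row also lies in their span. It therefore annihilates $(x,y)$. This says that $\ip{w}{w}=0$.
\end{proof}

\subsection{Rank-maximal templates give Lipschitz embeddings}

Define $\Phi_z:\R^d\to\R^{2d}$ by
\[
\Phi_z(x)=\Big(\max_{g\in G}\ip{gx}{z_i}\Big)_{i=1}^{2d}.
\]
Only parts (a) and (b) of the next result are needed for Theorem \ref{main}.

\begin{theorem}\label{general}
Let $z$ be rank-maximal. Then $\Phi_z$ is $G$-invariant, and for all $x,y\in\R^d$:
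\begin{itemize}
\item[(a)] $\|\Phi_z(x)-\Phi_z(y)\|\le\|z\|\,d_G([x],[y])$;
\item[(b)] if $\Phi_z(x)=\Phi_z(y)$, then $[x]=[y]$;
\item[(c)] $d_G([x],[y])\le K\,\|\Phi_z(x)-\Phi_z(y)\|$, with $K$ independent of $x$ and $y$.
\end{itemize}
\end{theorem}

\begin{proof}
Each maximum is taken over the orbit of $x$, so $\Phi_z$ is invariant.

(a) As in \cite{CIMP}, the $i$th coordinates of $\Phi_z(x)$ and $\Phi_z(y)$ differ by at most
\[
\max_{g\in G}|\ip{g(x-y)}{z_i}|\le\|z_i\|\,\|x-y\|.
\]
Hence $\|\Phi_z(x)-\Phi_z(y)\|\le\|z\|\,\|x-y\|$. By invariance we may replace $y$ by a point of $[y]$ nearest to $x$.

(b) Let $g_i$ and $h_i$ attain the $i$th maximum for $x$ and for $y$, respectively. For $\gamma=(g_i,h_i)_{i=1}^{2d}$ we have
\begin{equation}\label{difference}
\Phi_z(x)-\Phi_z(y)=M_\gamma(z)(x,y).
\end{equation}
If this vector is zero, Lemma \ref{row} gives $g_ix=h_iy$ for some $i$.

(c) For each $\gamma$, take $i$ from Lemma \ref{row}. The linear map $(u,v)\mapsto g_iu-h_iv$ vanishes on $\ker M_\gamma(z)$, so it equals $L_\gamma M_\gamma(z)$ for some matrix $L_\gamma$. Let $K$ be the largest operator norm of the finitely many $L_\gamma$. Given $x$ and $y$, choose $\gamma$ as in \eqref{difference}. Then
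\[
d_G([x],[y])\le\|g_ix-h_iy\|=\|L_\gamma(\Phi_z(x)-\Phi_z(y))\|\le K\,\|\Phi_z(x)-\Phi_z(y)\|.\qedhere
\]
\end{proof}

\section{Applications to cyclic groups}\label{cyclic}

\begin{proof}[Proof of Theorem \ref{main}]
Taking real and imaginary parts identifies $\C^n$ isometrically with $\R^d$, $d=2n$, and makes the action orthogonal. Take a rank-maximal $z\ne0$ from Lemma \ref{exist}, and let $\Phi=\Phi_z/\|z\|$. Its values lie in $\R^{4n}\cong\C^{2n}\subset\C^{2n+1}$. By Theorem \ref{general}, it is invariant, separates orbits, and satisfies the required bound with $C=1$.
\end{proof}

\subsection{Explicit templates}

The map in \cite{CCC} involves a generic choice, and its authors ask how to make that choice constructively. For max filters, the proof of Lemma \ref{exist} lets us write one down. This supplement uses Hermite's theorem that $e$ is transcendental.

Let $T$ be the unitary map by which $1\in\Z_m$ acts. Identify $\C^n$ with $\R^d$, $d=2n$, by orthonormal coordinates in which the entries of $T$ are algebraic numbers. For translation the standard coordinates will do. In general, take the real and imaginary parts of the coordinates in an orthonormal eigenbasis of $T$, whose eigenvalues are $m$th roots of unity.

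\begin{proposition}\label{explicit}
In these coordinates, the map
\[
\Phi(x)=\Big(\max_{0\le k<m}\ \sum_{j=1}^{d}e^{-jd^{\,i}}\,(T^kx)_j\Big)_{i=1}^{2d}
\]
satisfies Theorem \ref{main} with $C=1$, and is bi-Lipschitz on $\C^n/\Z_m$.
\end{proposition}

\begin{proof}
We have $\Phi=\Phi_z$, where the $j$th entry of $z_i$ is $z_{i,j}=e^{-jd^{\,i}}$. Since
\[
\|z_i\|^2<\frac1{e^{2d^{\,i}}-1}<d^{-i}\le2^{-i},
\]
we have $\|z\|<1$. By Theorem \ref{general}, it remains to check that none of the minors $Q_\gamma$ in the proof of Lemma \ref{exist} vanishes at $z$.

Let $I$ be the set of rows of $Q_\gamma$. A determinant is linear in each row, so $Q_\gamma$ is a linear combination of the monomials $\prod_{i\in I}z_{i,j_i}$, $1\le j_i\le d$. Its coefficients are algebraic and not all zero. At our $z$, such a monomial equals $e^{-s}$ with $s=\sum_{i\in I}j_id^{\,i}$. Different monomials give different $s$, because the numbers $j_i-1$ are base-$d$ digits of $s-\sum_{i\in I}d^{\,i}$. Thus $Q_\gamma(z)$ is the value at $1/e$ of a nonzero polynomial with algebraic coefficients, and so is not zero.
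\end{proof}

\section{Conclusions, open questions and final remarks}\label{remarks}

The proof of injectivity uses only that $G$ is finite and acts linearly. For a linear action that is not orthogonal, parts (a) and (c) of Theorem \ref{general} remain true for the quantity $\min_g\|x-gy\|$, once their constants are multiplied by the largest operator norm of an element of $G$. Finiteness, on the other hand, is essential to Lemma \ref{exist}. We do not know an equally elementary proof of the result for compact groups in \cite{MQ}.

The entries in Proposition \ref{explicit} decay too fast for numerical use. In practice one would draw the templates from a distribution with a density, which succeeds with probability one by Lemma \ref{exist}. In neither case do we estimate the distortion bound $K\|z\|$; estimates for larger numbers of random templates are given in \cite{CIMP,MQ}. It would be interesting to find $O(n)$ explicit templates for translation on $\C^n$ whose distortion grows only polynomially in $n$.

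\begin{thebibliography}{99}

\bibitem{BCE} R. Balan, P. Casazza and D. Edidin, \emph{On signal reconstruction without phase}, Appl. Comput. Harmon. Anal. \textbf{20} (2006), 345--356.

\bibitem{BTlip} R. Balan and E. Tsoukanis, \emph{$G$-invariant representations using coorbits: bi-Lipschitz properties}, arXiv:2308.11784.

\bibitem{BTinj} R. Balan and E. Tsoukanis, \emph{$G$-invariant representations using coorbits: injectivity properties}, arXiv:2310.16365.

\bibitem{CCC} J. Cahill, A. Contreras and A. Contreras Hip, \emph{Complete set of translation invariant measurements with Lipschitz bounds}, Appl. Comput. Harmon. Anal. \textbf{49} (2020), 521--539.

\bibitem{CCC2} J. Cahill, A. Contreras and A. Contreras Hip, \emph{Classifying signals under a finite Abelian group action: the finite dimensional setting}, arXiv:1911.05862.

\bibitem{CIMP} J. Cahill, J. W. Iverson, D. G. Mixon and D. Packer, \emph{Group-invariant max filtering}, arXiv:2205.14039.

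\bibitem{Duf} E. Dufresne, \emph{Separating invariants}, Ph.D. thesis, Queen's University, 2008.

\bibitem{DG} N. Dym and S. J. Gortler, \emph{Low dimensional invariant embeddings for universal geometric learning}, arXiv:2205.02956.

\bibitem{Edm} J. Edmonds, \emph{Systems of distinct representatives and linear algebra}, J. Res. Nat. Bur. Standards Sect. B \textbf{71B} (1967), 241--245.

\bibitem{Kubo} S. Kubo, \emph{The basic tropical polynomials generate the semifield of $r$-symmetric tropical rational functions}, arXiv:2608.06857.

\bibitem{Lov} L. Lov\'asz, \emph{Flats in matroids and geometric graphs}, in: Combinatorial Surveys, Academic Press, 1977, 45--86.

\bibitem{MQ} D. G. Mixon and Y. Qaddura, \emph{Injectivity, stability, and positive definiteness of max filtering}, arXiv:2212.11156.

\bibitem{UHV} J. Unnikrishnan, S. Haghighatshoar and M. Vetterli, \emph{Unlabeled sensing with random linear measurements}, arXiv:1512.00115.

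\end{thebibliography}

\end{document}
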